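\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\wn}[2]{\|#1\|_{(#2)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of localization]{A short proof of localization for
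non-monotone potentials with exponentially decaying correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"uger proved Anderson and dynamical localization at large coupling for
lattice Schr\"odinger operators whose potential depends analytically, and with
exponentially decaying tails, on independent random variables. I give a short
proof of this theorem. The multi-scale step combines a resampling bound,
Cramer's rule in a weighted norm, and one application of Cartan's lemma. It
uses no information on the relative position of the bad boxes. The proof needs
a weaker non-degeneracy condition than the original and gives a stronger
Wegner estimate.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways of proving the localization predicted by Anderson
\cite{ander}. One is the \emph{multi-scale analysis} of Fr\"ohlich and Spencer
\cite{fs}, streamlined by von Dreifus and Klein \cite{vdk} and by Germinet and
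Klein \cite{gk}. The other is the \emph{fractional moment method} of Aizenman
and Molchanov \cite{am}. In their usual form both need an a priori bound on
resonances, such as a \emph{Wegner estimate}, which comes from the monotone
dependence of the operator on the random variables.

Without monotonicity, analyticity can take over this role. Bourgain \cite{b09}
showed this for matrix-valued random potentials by means of \emph{Cartan's
lemma}, following work on quasi-periodic operators \cite{bgs}. Kr\"uger
\cite{kr} developed the method into a proof of localization for a large class
of analytic potentials with correlations of infinite range; see \cite{ektv} for
an exposition.

Simpler proofs were later found for potentials that are linear in the random
variables. Elgart, Shamis, and Sodin \cite{ess} use fractional moments when the
single-site potential has finite support. Leonhardt, Peyerimhoff, Tautenhahn,
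and Veseli\'c \cite{lptv} allow exponential tails when the density has bounded
variation; they prove a Wegner estimate first and then run a classical
multi-scale analysis. Neither argument covers Kr\"uger's theorem, and I know of
no proof of it in full generality other than the original one.

\bigskip

The purpose of this paper is to give a short proof. Most of the work in
\cite{kr} concerns the bad boxes of the smaller scale. They are grouped into
separated clusters on intermediate scales, and each cluster is made
non-resonant by changing the random variables inside it. Cartan's lemma is then
applied to Schur complements on several scales, and off-diagonal decay is
recovered by expanding the resolvent around the clusters.

I keep the central idea of \cite{b09} and \cite{kr}, which is to apply Cartan's
lemma in the variables near the bad boxes, starting from a favorable value of
these variables. The rest is replaced by three elementary observations.
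\begin{enumerate}
\item With high probability, changing the configuration in a few small boxes
produces a configuration with \emph{no bad box at all}
(Lemma~\ref{lem:repair}). This is a crude form of the resampling argument of
Moser and Tardos \cite{mt}.
\item The determinant relative to this repaired configuration controls both the
size and the \emph{off-diagonal decay} of the resolvent
(Lemma~\ref{lem:cramer}). The proof is Cramer's rule after the conjugation of
Combes and Thomas \cite{ct}. One scalar Cartan estimate therefore finishes the
multi-scale step.
\item The bad energies of a box form a few intervals, and two such sets can
meet only if an \emph{endpoint} of one lies in the other
(Lemma~\ref{lem:twobox}). So the fixed-energy estimate implies localization,
with no Wegner estimate and no second multi-scale analysis.
\end{enumerate}
Apart from elementary facts, the proof uses two classical results: Cartan's
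lemma in one variable and the existence of generalized eigenfunctions. Both are
stated where they are needed.

\section{Statement of the results}

Write $|x|=\max_j|x_j|$ for $x\in\Z^d$, and
$\Lambda_r(x)=\{y\in\Z^d: |y-x|\le r\}$. Let $\mu$ be a probability measure on
$[-\frac12,\frac12]$, and equip $\Omega=[-\frac12,\frac12]^{\Z^d}$ with the
product topology and the measure $\PP=\mu^{\otimes\Z^d}$. I consider
\begin{equation}
 H_{\lam,\omega}=\Delta+V_{\lam,\omega},\qquad
 \Delta\psi(x)=\sum_{|y-x|_1=1}\psi(y),
\end{equation}
on $\ell^2(\Z^d)$. The restriction to $\ell^2(\Lambda)$ is
$H^\Lambda_{\lam,\omega}$, and $\{e_x\}$ is the standard basis. The example to
keep in mind is the \emph{alloy-type potential}
\begin{equation}\label{eq:alloy}
 V_{\lam,\omega}(x)=\lam\sum_{n\in\Z^d}\varphi(n)\,\omega_{x+n},
\end{equation}
where $\varphi\not\equiv0$ decays exponentially and may change sign.

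\begin{definition}
An operator $H$ exhibits \emph{Anderson localization} if it has pure point
spectrum and, for some $\gamma>0$, every eigenfunction satisfies
$|\psi(y)|\le C_\psi\E^{-\gamma|y|}$. It exhibits \emph{dynamical localization}
if for all $x\in\Z^d$ and $p\ge1$
\[
 \sup_{t\in\R}\sum_{y\in\Z^d}(1+|y|)^p
 |\langle e_y,\E^{-\I tH}e_x\rangle|^2<\infty .
\]
\end{definition}

Let $\D=\{z\in\C:|z|<6\}$ and $(T_x\omega)_n=\omega_{x+n}$.

\begin{hypothesis}\label{hyp}
The potential and the measure have the following properties.
\begin{enumerate}
\item There are $c>0$ and analytic functions $f_r:\D^{\Lambda_r(0)}\to\C$ with
$\sum_{r\ge R}\|f_r\|_\infty\le\E^{-cR}$ for all integers $R\ge0$.
\item The function $f(z)=\sum_{r\ge0}f_r(z|_{\Lambda_r(0)})$ is real on
$\Omega$, and $V_{\lam,\omega}(x)=\lam f(T_x\omega)$.
\item $f$ is not constant on $\Omega$.
\item $\mu$ has a bounded density $\rho$.
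\end{enumerate}
\end{hypothesis}

This is Hypothesis~2.7 of \cite{kr}, except that (3) is weaker: there
$\omega_0\mapsto f(\omega)$ has to be non-constant for every value of the other
variables. The potential \eqref{eq:alloy} satisfies (1)--(3) once a constant
factor is absorbed into $\lam$. The main result contains Theorem~2.8 of
\cite{kr}.

\begin{theorem}\label{thm:A}
Assume Hypothesis~\ref{hyp}. There are $\lam_0,\gamma>0$ such that for
$\lam\ge\lam_0$ and almost every $\omega$, the operator $H_{\lam,\omega}$
exhibits Anderson localization and dynamical localization. Moreover, for all
$x,y\in\Z^d$,
\begin{equation}\label{eq:dyn}
 \sup_{t\in\R}|\langle e_y,\E^{-\I tH_{\lam,\omega}}e_x\rangle|
 \le C_{\lam,\omega,x}\,\E^{-\gamma|x-y|}.
\end{equation}
\end{theorem}

A Wegner estimate comes as a by-product. Set
\[
 \kappa=\frac1{4d+10},
\]
and let $P_J$ denote the spectral projection onto the interval $J$.

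\begin{theorem}\label{thm:B}
Assume Hypothesis~\ref{hyp}. There is $C>0$ such that for $\lam\ge\lam_0$,
every finite $\Lambda\subset\Z^d$, $E\in\R$, and $\eps\in(0,\frac12)$,
\[
 \EE\big(\tr P_{[E-\eps,E+\eps]}(H^\Lambda_{\lam,\omega})\big)
 \le C\,\#\Lambda\,\exp\big(-(\log\eps^{-1})^{\kappa}\big).
\]
\end{theorem}

This implies Theorem~2.9 of \cite{kr}, where the last factor is an arbitrary
negative power of $\log\eps^{-1}$.

Section~\ref{sec:scheme} sets up the induction. Sections~\ref{sec:prob} to
\ref{sec:cartan} provide the tools, and Section~\ref{sec:step} carries out the
inductive step. Theorem~\ref{thm:A} is deduced in Sections~\ref{sec:energy} and
\ref{sec:loc}. The appendices contain the initial scale and the proof of
Theorem~\ref{thm:B}.

\section{Comments and questions}

Two further statements of \cite{kr} are independent of its main theorem and are
not treated here. One concerns the spectrum as a set. The other gives
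localization for possibly singular $\mu$ under the assumption of a Wegner
estimate.

I have not tried to optimize $\kappa$. The method does not give H\"older
continuity of the integrated density of states, and I do not know whether
Hypothesis~\ref{hyp} implies it. For the linear models of \cite{ess} and
\cite{lptv}, the Wegner estimates proved there have a better dependence on
$\eps$ than Theorem~\ref{thm:B}.

\section{The multi-scale scheme}\label{sec:scheme}

From now on Hypothesis~\ref{hyp} holds and $\lam\ge1$. Scales $\ell,L$ are
positive integers. The constants $C$, and the meaning of ``large'' for a scale,
depend only on $d,c,f,\rho$. In particular they do not depend on $\lam$, on the
energy, or on the sets involved.

I work with the rescaled operator
\[
 h_\omega=\lam^{-1}H_{\lam,\omega}=\lam^{-1}\Delta+v_\omega,\qquad
 v_\omega(x)=f(T_x\omega),
\]
and write $G^\Lambda_\omega=(h^\Lambda_\omega-E)^{-1}$ when the energy $E\in\R$
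is fixed. The same formula defines $v_z$ for $z\in\D^{\Z^d}$. By part (1) of
the hypothesis, $v_z(x)$ is bounded by $1$, continuous on $\Omega$, and
analytic in any finite set of coordinates. Furthermore,
\begin{equation}\label{eq:tail}
 |v_z(x)-v_{z'}(x)|\le2\E^{-c\dist(x,S)}
 \quad\text{if $z$ and $z'$ agree outside $S$,}
\end{equation}
because the terms with $r<\dist(x,S)$ cancel.

For a matrix $A$ indexed by a finite set $\Lambda\subset\Z^d$ and $m\ge0$, let
\begin{equation}
 \wn{A}{m}=\max_{x\in\Lambda}\sum_{y\in\Lambda}\E^{m|x-y|}|A(x,y)|,
\end{equation}
with the convention $\wn{A^{-1}}{m}=\infty$ if $A$ is singular. This norm is
submultiplicative and non-decreasing in $m$. For a diagonal matrix it is the
largest modulus of an entry. The Neumann series gives
\begin{equation}\label{eq:neumann}
 \wn{(A+W)^{-1}}{m}\le2\wn{A^{-1}}{m}
 \quad\text{if}\quad\wn{A^{-1}}{m}\wn{W}{m}\le\tfrac12 .
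\end{equation}
The decay rate at scale $L$ will be $m_L=1+L^{-1/4}\in(1,2]$.

\begin{definition}
The scale $L$ is \emph{acceptable} if for every $E\in\R$ and every non-empty
subset $\Lambda$ of a box $\Lambda_L(a)$,
\[
 \PP\big(\wn{G^\Lambda_\omega}{m_L}>\E^{\sqrt L}\big)\le\E^{-L^\kappa}.
\]
\end{definition}

Allowing arbitrary subsets of a box means that boundaries need no special
treatment. The following initial condition is proved in
Appendix~\ref{sec:init}.

\begin{proposition}\label{prop:init}
If $L$ is large and $\lam\ge2d\,\E^{2+\sqrt L}$, then $L$ is acceptable.
\end{proposition}

The inductive step is proved in Section~\ref{sec:step}.

\begin{theorem}\label{thm:step}
If $L$ is large and $\ell=\lfloor L^\kappa\rfloor$ is acceptable, then $L$ is
acceptable.
\end{theorem}

\begin{corollary}\label{cor:msa}
There are $L_0$ and $\lam_0\ge1$ such that, for $\lam\ge\lam_0$, every
$L\ge L_0$ is acceptable.
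\end{corollary}

\begin{proof}
Choose $L_0\ge2$ so that the two preceding results apply to all $L\ge L_0$.
Then choose $\lam_0$ so that Proposition~\ref{prop:init} covers
$L_0\le L<L_0^{1/\kappa}$. Every larger $L$ satisfies
$L_0\le\lfloor L^\kappa\rfloor<L$, so the claim follows by induction.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

For a compact set $\cA\subseteq\Omega$ and $S\subseteq\Z^d$, define
\[
 \cA[S]=\{\omega\in\Omega:\ \omega\text{ agrees outside $S$ with some element
 of }\cA\}.
\]
This set is compact, contains $\cA$, and depends only on the coordinates
outside $S$. Also $\cA[S][S']=\cA[S\cup S']$.

The first lemma is the usual way of removing the long range correlations.

\begin{lemma}\label{lem:local}
Let $\ell$ be large and acceptable, $E\in\R$, and
$\emptyset\ne B\subseteq\Lambda_\ell(x)$. There is a compact event, depending
only on the coordinates in $\Lambda_{2\ell}(x)$ and of probability at least
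$1-\E^{-\ell^\kappa}$, on which
\begin{equation}\label{eq:good}
 \wn{G^B_\omega}{m_\ell}\le2\E^{\sqrt\ell}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\cA=\{\omega:\wn{G^B_\omega}{m_\ell}\le\E^{\sqrt\ell}\}$ is compact,
since $h^B_\omega$ is continuous in $\omega$. Take the event
$\cA[\Z^d\setminus\Lambda_{2\ell}(x)]$. By \eqref{eq:tail}, changing the
coordinates outside $\Lambda_{2\ell}(x)$ changes the potential on $B$ by at
most $2\E^{-c\ell}\le\frac12\E^{-\sqrt\ell}$. Now use \eqref{eq:neumann}.
\end{proof}

The second lemma says that a few local changes make all events of a given
family hold at once.

\begin{lemma}\label{lem:repair}
For each $x$ in a non-empty finite set $\Lambda$, let $\cG_x\subseteq\Omega$ be
compact, depend only on the coordinates in a set $S_x$, and satisfy
$\PP(\cG_x^c)\le p$. Put
\[
 \cG=\bigcap_{x\in\Lambda}\cG_x,\qquad\cR_0=\cG,\qquad
 \cR_k=\bigcup_{x_1,\dots,x_k\in\Lambda}\cG[S_{x_1}\cup\dots\cup S_{x_k}].
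\]
Then $\PP(\cR_k^c)\le(p\,\#\Lambda)^{k+1}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The case $k=0$ is the union bound. Since $\cR_{k+1}$ contains $\cG$ and every
$\cR_k[S_x]$,
\[
 \cR_{k+1}^c\subseteq\bigcup_{x\in\Lambda}\big(\cG_x^c\cap\cR_k[S_x]^c\big).
\]
The events $\cG_x^c$ and $\cR_k[S_x]^c$ depend on disjoint sets of coordinates,
and the second is contained in $\cR_k^c$. Hence
$\PP(\cR_{k+1}^c)\le p\,\#\Lambda\cdot\PP(\cR_k^c)$.
\end{proof}

\section{Estimating the resolvent}

This section is deterministic, and $\Lambda\subset\Z^d$ is a finite set. I
begin with the geometric resolvent equation, written for the weighted norm.

\begin{lemma}\label{lem:paste}
Let $\ell$ be large and $0\le m\le1+\frac12\ell^{-1/4}$. Let $X\subseteq\Lambda$
be such that $B_x=\Lambda\cap\Lambda_\ell(x)$ satisfies \eqref{eq:good} for
every $x\in X$. Then there are matrices $K,R$ with
\[
 K(h^\Lambda_\omega-E)=\mathbf 1_X+R,\qquad
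 \wn{K}{m}\le2\E^{\sqrt\ell},\qquad\wn{R}{m}\le\E^{-\sqrt\ell}.
\]
In particular, $\wn{G^\Lambda_\omega}{m}\le4\E^{\sqrt\ell}$ if $X=\Lambda$.
\end{lemma}

\begin{proof}
Let $K(x,u)=G^{B_x}_\omega(x,u)$ for $x\in X$, $u\in B_x$, and let all other
entries be $0$. The bound on $K$ is immediate. The entries of
$R=K(h^\Lambda_\omega-E)-\mathbf 1_X$ vanish unless $x\in X$ and
$y\in\Lambda\setminus B_x$, in which case
\[
 R(x,y)=\lam^{-1}\sum_{u\in B_x,\ |u-y|_1=1}G^{B_x}_\omega(x,u).
\]
Each term has $|u-x|=\ell$ and $|y-x|=\ell+1$. Thus
\[
 \wn{R}{m}\le2d\,\E^{m(\ell+1)}\cdot2\E^{\sqrt\ell-m_\ell\ell}
 \le4d\,\E^{2+\sqrt\ell-\ell^{3/4}/2}\le\E^{-\sqrt\ell}.
\]
If $X=\Lambda$, then $G^\Lambda_\omega=(1+R)^{-1}K$.
\end{proof}

The next lemma handles the bad boxes. It allows a large change of the potential
and loses nothing in the decay rate.

\begin{lemma}\label{lem:cramer}
Let $A$ be an invertible and $W$ a diagonal complex matrix indexed by
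$\Lambda$, and let $m\ge0$. Put
\[
 D=\det(1+WA^{-1}),\qquad
 \Pi=\prod_{x\in\Lambda}\big(1+|W(x,x)|\,\wn{A^{-1}}{m}\big).
\]
Then $|D|\le\Pi$. If $D\ne0$, then
\[
 \wn{(A+W)^{-1}}{m}\le\#\Lambda\cdot\wn{A^{-1}}{m}\cdot\frac{\Pi}{|D|}.
\]
\end{lemma}

\begin{proof}
Let $Y=1+WA^{-1}$. Fix $y\in\Lambda$, let $U$ be diagonal with
$U(x,x)=\E^{m|x-y|}$, and put $\tilde Y=UYU^{-1}$. By the triangle inequality,
$|\tilde Y(x,u)|\le\E^{m|x-u|}|Y(x,u)|$. So the $\ell^1$ norm of row $x$ of
$\tilde Y$ is at most the factor of $\Pi$ belonging to $x$.

The modulus of a determinant is at most the product of the $\ell^1$ norms of
its rows, and all factors of $\Pi$ are at least $1$. Therefore
$D=\det\tilde Y$ and all cofactors of $\tilde Y$ have modulus at most $\Pi$. By
Cramer's rule,
\[
 \E^{m|x-y|}|Y^{-1}(x,y)|=|\tilde Y^{-1}(x,y)|\le\Pi/|D| .
\]
This holds for all $x,y$, so $\wn{Y^{-1}}{m}\le\#\Lambda\cdot\Pi/|D|$. Finally,
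$(A+W)^{-1}=A^{-1}Y^{-1}$.
\end{proof}

\section{Cartan's lemma}\label{sec:cartan}

I use the following classical estimate; see Theorem~4 in Section~11.3 of
\cite{lev}. Let $M>0$, and let $g$ be analytic near the disk $|\zeta|\le2\E$,
with $|g|\le\E^M$ on this disk and $g(0)=1$. Then for $s>0$
\begin{equation}\label{eq:cartan}
 \big|\{t\in[-1,1]:|g(t)|<\E^{-sM}\}\big|\le30\,\E^{3-s},
\end{equation}
where $|\cdot|$ is Lebesgue measure. As in \cite{b09} and \cite{kr}, polar
coordinates extend this to many variables.

\begin{lemma}\label{lem:cartan}
Let $M>0$ and $Q=[-\frac12,\frac12]^n$. Let $F:\D^n\to\C$ be analytic with
$|F|\le\E^M$ and $F(z^*)=1$ for some $z^*\in Q$. Then for $s>0$
\[
 \mu^{\otimes n}\big(\{z\in Q:|F(z)|<\E^{-sM}\}\big)
 \le30\,n\,\|\rho\|_\infty^n\,\E^{3-s}.
\]
\end{lemma}

\begin{proof}
Split $Q$ into the pyramids with apex $z^*$ over its facets. This represents
Lebesgue measure on $Q$ as the image of $nt^{n-1}\,dt\,d\sigma(w)$ under
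$(t,w)\mapsto z^*+t(w-z^*)$, where $t\in[0,1]$ and $\sigma$ is a probability
measure on $\partial Q$. Since $\frac12+2\E<6$, estimate \eqref{eq:cartan}
applies to $g(\zeta)=F(z^*+\zeta(w-z^*))$ for every $w\in\partial Q$. So the set
in question has Lebesgue measure at most $30\,n\,\E^{3-s}$. The density of
$\mu^{\otimes n}$ is at most $\|\rho\|_\infty^n$.
\end{proof}

Note that $z^*$ need not lie in the support of $\mu^{\otimes n}$.

\section{Proof of Theorem~\ref{thm:step}}\label{sec:step}

Fix $E\in\R$ and a non-empty $\Lambda\subseteq\Lambda_L(a)$, and write $m=m_L$.
As $\ell=\lfloor L^\kappa\rfloor$ is large, we have
\[
 \#\Lambda\le\ell^{C},\qquad\sqrt L\ge\ell^{2d+5},\qquad
 m\le1+\tfrac12\ell^{-1/4}.
\]

\medskip\noindent\emph{Step 1: repairing the configuration.}
For $x\in\Lambda$, let $S_x=\Lambda_{2\ell}(x)$, and let $\cG_x$ be the event
of Lemma~\ref{lem:local} for $B=\Lambda\cap\Lambda_\ell(x)$. Put
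$\cG=\bigcap_x\cG_x$. By Lemma~\ref{lem:paste},
\begin{equation}\label{eq:star}
 \wn{G^\Lambda_{\omega^*}}{m}\le4\E^{\sqrt\ell}\le\E^{\ell}
 \qquad\text{for all }\omega^*\in\cG .
\end{equation}
Apply Lemma~\ref{lem:repair} with $k=\ell$. Outside an event of probability at
most
\[
 \big(\E^{-\ell^\kappa}\#\Lambda\big)^{\ell+1}\le\E^{-2\ell},
\]
we have $\omega\in\cG[S]$ for one of the at most $(\#\Lambda)^\ell$ sets
$S=S_{x_1}\cup\dots\cup S_{x_\ell}$.

\medskip\noindent\emph{Step 2: the relative determinant.}
Fix such a set $S$; it has $n\le C\ell^{d+1}$ elements. The event $\cG[S]$
depends only on the coordinates outside $S$. Fix values of these coordinates
for which it occurs, and choose $\omega^*\in\cG$ having these values. Extend
each $z\in\D^S$ by the fixed coordinates, and define
\[
 W_z=(v_z-v_{\omega^*})|_\Lambda,\qquad
 D(z)=\det\big(1+W_z\,G^\Lambda_{\omega^*}\big).
\]
Then $D$ is analytic on $\D^S$ and $D(\omega^*|_S)=1$.

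Consider Lemma~\ref{lem:cramer} with $A=h^\Lambda_{\omega^*}-E$ and $W=W_z$. By
\eqref{eq:tail} and \eqref{eq:star},
\[
 \log\Pi\le\sum_{x\in\Lambda}\log\big(1+2\E^{\ell-c\dist(x,S)}\big).
\]
At most $C\ell^{d+1}$ sites satisfy $\dist(x,S)\le2\ell/c$, and each of them
contributes at most $2\ell$. The other sites together contribute at most
$2\E^{-\ell}\#\Lambda\le1$. Hence
\begin{equation}\label{eq:M}
 |D(z)|\le\Pi\le\E^{M}\quad\text{for all }z\in\D^S,\qquad
 \text{where }M=C\ell^{d+2}.
\end{equation}

\medskip\noindent\emph{Step 3: Cartan's lemma.}
Apply Lemma~\ref{lem:cartan} to $D$ with $s=\ell^{d+2}$. It shows that
$|D(\omega|_S)|\ge\E^{-sM}$, except for a set of $\omega|_S$ of measure at most
\[
 30\,n\,\|\rho\|_\infty^n\,\E^{3-s}\le\E^{-s/2}.
\]
Off this set, Lemma~\ref{lem:cramer} together with \eqref{eq:star} and
\eqref{eq:M} gives
\[
 \wn{G^\Lambda_\omega}{m}\le\#\Lambda\cdot\E^{\ell+M+sM}
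 \le\E^{C\ell^{2d+4}}\le\E^{\sqrt L}.
\]
By Fubini's theorem, the event
$\cG[S]\cap\{\wn{G^\Lambda_\omega}{m}>\E^{\sqrt L}\}$ has probability at most
$\E^{-s/2}$. This event does not involve $\omega^*$, so $\omega^*$ need not be
chosen measurably. Summing over $S$,
\[
 \PP\big(\wn{G^\Lambda_\omega}{m}>\E^{\sqrt L}\big)
 \le\E^{-2\ell}+(\#\Lambda)^{\ell}\,\E^{-\ell^{d+2}/2}
 \le\E^{-\ell-1}\le\E^{-L^\kappa}.
\]
Thus $L$ is acceptable. \qed

\section{Eliminating the energy}\label{sec:energy}

From here on $\lam\ge\lam_0$, so that all large scales are acceptable. The aim
is to show that two distant boxes are unlikely to be bad at a common energy.
Chulaevsky \cite{chu} surveys earlier ways of deriving this from fixed-energy
bounds, and he also describes the bad energies as a finite union of intervals.
The endpoint argument below makes a Wegner estimate unnecessary. It is
elementary, and I claim no priority for it.

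Fix a large $L$ and put $N=(2L+1)^d$. Given $x$, let $B=\Lambda_L(x)$, and let
$\omega^x\in\Omega$ equal $\omega$ on $\Lambda_{2L}(x)$ and $0$ elsewhere. By
Cramer's rule,
\[
 (h^B_{\omega^x}-E)^{-1}(x,u)=\frac{p_u(E)}{q(E)},\qquad
 q(E)=\det(h^B_{\omega^x}-E),
\]
where the $p_u$ are real polynomials of degree less than $N$. Define
\[
 F_x(E)=\sum_{u\in B}\E^{2|u-x|}p_u(E)^2-9\E^{2\sqrt L}q(E)^2,\qquad
 \Sigma^L_x=\{E\in\R:F_x(E)\ge0\}.
\]
The polynomial $F_x$ has degree $2N$ and negative leading coefficient, so
$\Sigma^L_x$ is compact. Its coefficients are continuous functions of the
coordinates in $\Lambda_{2L}(x)$.

Fix $E$. If $\omega$ lies in the event of Lemma~\ref{lem:local} for $B$ at
scale $L$, then so does $\omega^x$. In that case $q(E)\ne0$ and
$\sum_u\E^{|u-x|}|p_u(E)|\le2\E^{\sqrt L}|q(E)|$, so that $F_x(E)<0$. Hence
\begin{equation}\label{eq:fixedE}
 \PP(E\in\Sigma^L_x)\le\E^{-L^\kappa}\qquad\text{for every }E\in\R .
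\end{equation}

\begin{lemma}\label{lem:twobox}
If $|x-y|>4L$, then
$\PP(\Sigma^L_x\cap\Sigma^L_y\ne\emptyset)\le4N\E^{-L^\kappa}$.
\end{lemma}

\begin{proof}
If the intersection is not empty, then by continuity its smallest element is a
root of $F_x$ or of $F_y$. So a root of $F_x$ lies in $\Sigma^L_y$, or a root
of $F_y$ lies in $\Sigma^L_x$. Conditioning on the coordinates in
$\Lambda_{2L}(x)$ fixes the at most $2N$ real roots of $F_x$ and does not
affect the distribution of $F_y$. By \eqref{eq:fixedE}, the first alternative
has probability at most $2N\E^{-L^\kappa}$. The same holds for the second.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $b=\frac12\min(c,1)$. If $\psi:\Z^d\to\C$ solves $h_\omega\psi=E\psi$ and
$E\in\R\setminus\Sigma^L_x$, then
\[
 |\psi(x)|\le\E^{-bL}\max_{u\in\Lambda_{L+1}(x)}|\psi(u)| .
\]
\end{lemma}

\begin{proof}
Since $F_x(E)<0$, we have $q(E)\ne0$ and
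$|p_u(E)/q(E)|\le3\E^{\sqrt L-|u-x|}$. For $u\in B$,
\[
 \big((h^B_{\omega^x}-E)\psi|_B\big)(u)
 =\big(v_{\omega^x}(u)-v_\omega(u)\big)\psi(u)
 -\lam^{-1}\sum_{u'\notin B,\ |u'-u|_1=1}\psi(u').
\]
The difference of the potentials is at most $2\E^{-cL}$ by \eqref{eq:tail}, and
the sum is empty unless $|u-x|=L$. Applying the inverse matrix gives the claim
with the factor $3N\E^{\sqrt L}(2\E^{-cL}+2d\,\E^{-L})$, which is at most
$\E^{-bL}$ for large $L$.
\end{proof}

\section{Anderson and dynamical localization}\label{sec:loc}

The last step follows von Dreifus and Klein \cite{vdk} for the spectrum and
Germinet and Klein \cite{gk} for the dynamics; see also \cite{chu} and
\cite{ess}. I use the standard fact on generalized eigenfunctions
\cite[Section~7]{kirsch}: for a Schr\"odinger operator on $\ell^2(\Z^d)$ with
bounded real potential, all spectral measures are supported on the real
energies at which the eigenvalue equation has a non-zero polynomially bounded
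solution.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:twobox} to distant points $x,y$ with
$L=\lfloor|x-y|/5\rfloor$. For fixed $x$ the resulting probabilities are
summable in $y$. By the Borel--Cantelli lemma, almost every $\omega$ has the
following property: for every $x$, the sets $\Sigma^L_x$ and $\Sigma^L_y$ are
disjoint once $|x-y|\ge r_x(\omega)$. Fix such an $\omega$.

Let $h_\omega\psi=E\psi$ with $E\in\R$, and let $|x-y|\ge r_x(\omega)$. Then
Lemma~\ref{lem:poisson} applies at $x$ or at $y$. After enlarging
$r_x(\omega)$, independently of $\psi$ and $E$, this yields
\begin{equation}\label{eq:product}
 |\psi(x)\psi(y)|\le\E^{-b|x-y|/6}\sum_{|u-x|\le2|x-y|}|\psi(u)|^2 .
\end{equation}

Put $\gamma=b/7$. If $\psi\ne0$ is polynomially bounded, choose $x$ with
$\psi(x)\ne0$. Then \eqref{eq:product} gives
$|\psi(y)|\le C_\psi\E^{-\gamma|y|}$ for all $y$. In particular $E$ is an
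eigenvalue. So the spectral measures are supported on the countable set of
eigenvalues, and every eigenfunction decays at rate $\gamma$. This is Anderson
localization for $h_\omega$, and hence for $H_{\lam,\omega}=\lam h_\omega$.

Now let $\{\psi_j\}$ be an orthonormal basis of eigenfunctions. Since
$\sum_j|\psi_j(u)|^2=1$ for every $u$, summing \eqref{eq:product} over $j$
gives
\[
 \sup_{t\in\R}|\langle e_y,\E^{-\I tH_{\lam,\omega}}e_x\rangle|
 \le\sum_j|\psi_j(x)\psi_j(y)|\le(4|x-y|+1)^d\,\E^{-b|x-y|/6}
\]
for $|x-y|\ge r_x(\omega)$. For the remaining $y$ the left side is at most $1$.
This proves \eqref{eq:dyn}, which implies dynamical localization.
\end{proof}

\appendix

\section{The initial scale}\label{sec:init}

As in \cite[Appendix~A]{kr}, the starting point is that $f$ is rarely close to
a given value.

\begin{lemma}\label{lem:small}
There is $\alpha>0$ such that $\PP(|f-E|<\delta)\le C\delta^\alpha$ for all
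$E\in\R$ and $\delta>0$.
\end{lemma}

\begin{proof}
Choose $\omega',\omega''\in\Omega$ with $f(\omega')-f(\omega'')=4\eta>0$, and a
box $S=\Lambda_r(0)$ with $2\E^{-cr}\le\eta$. Fix the coordinates outside $S$,
and complete them on $S$ by those of $\omega'$ and of $\omega''$. By
\eqref{eq:tail}, the two resulting values of $f$ differ by at least $2\eta$. So
one of the two configurations, say $\omega^*$, has $|f(\omega^*)-E|\ge\eta$.

The function $F=(f-E)/(f(\omega^*)-E)$ is analytic on $\D^S$, equals $1$ at
$\omega^*|_S$, and is bounded by $\E^M:=1+2/\eta$. Moreover $|f-E|<\delta$
implies $|F|<\delta/\eta$. For $\delta<\eta$, Lemma~\ref{lem:cartan} with
$\E^{-sM}=\delta/\eta$ and Fubini's theorem give the claim with $\alpha=1/M$.
For $\delta\ge\eta$ it holds after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
Let $\Lambda\subseteq\Lambda_L(a)$ and $E\in\R$. By Lemma~\ref{lem:small} and
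translation invariance, $|v_\omega(x)-E|\ge2\E^{-\sqrt L}$ for all
$x\in\Lambda$, except with probability at most
$C(2L+1)^d\E^{-\alpha\sqrt L}\le\E^{-L^\kappa}$. Then the diagonal matrix
$A=(v_\omega-E)|_\Lambda$ satisfies $\wn{A^{-1}}{m_L}\le\frac12\E^{\sqrt L}$.
Since $\wn{\lam^{-1}\Delta^\Lambda}{m_L}\le2d\,\E^2/\lam\le\E^{-\sqrt L}$, the
claim follows from \eqref{eq:neumann}.
\end{proof}

\section{The Wegner estimate}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $H_{\lam,\omega}=\lam h_\omega$ with $\lam\ge1$, it suffices to prove the
estimate for $h_\omega$. Let $\ell=\lceil\log\eps^{-1}\rceil$. We may assume
that $\ell$ is large, since the trace never exceeds $\#\Lambda$. Let $X$ be the
set of $x\in\Lambda$ for which $B=\Lambda\cap\Lambda_\ell(x)$ satisfies
\eqref{eq:good}. By Corollary~\ref{cor:msa},
$\EE(\#(\Lambda\setminus X))\le\E^{-\ell^\kappa}\#\Lambda$. So it is enough to
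show that
\[
 \tr P_{[E-\eps,E+\eps]}(h^\Lambda_\omega)\le\#(\Lambda\setminus X).
\]

Suppose this fails. Then the range of the projection contains a unit vector
$\psi$ that vanishes on $\Lambda\setminus X$. It satisfies
$\|(h^\Lambda_\omega-E)\psi\|\le\eps\le\E^{1-\ell}$. Lemma~\ref{lem:paste} with
$m=1$ gives
\[
 \psi=K(h^\Lambda_\omega-E)\psi-R\psi .
\]
Any matrix $A$ obeys $|A(x,y)|\le\wn{A}{1}\E^{-|x-y|}$, so by Schur's test its
operator norm on $\ell^2(\Lambda)$ is at most $C\wn{A}{1}$. Hence
$1\le C(2\E^{\sqrt\ell+1-\ell}+\E^{-\sqrt\ell})$, which is false for large
$\ell$.
\end{proof}

\end{document}
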